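\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{Division algebras, central extensions, finite presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra over a local field of characteristic $p>0$. We prove that its norm one group $\SL_1(D)$ is finitely presented as a profinite group, with no restriction on $p$, on the degree of $D$, or on the residue field. Together with Lubotzky's theorem on isotropic groups, this shows that every compact open subgroup of a simply connected semisimple group over a non-archimedean local field is finitely presented. The proof is purely local. Quaternion algebras in characteristic $2$ need a separate argument.
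\end{abstract}

\maketitle

{\flushleft
\textbf{Keywords:} Pro-$p$ groups, finite presentations, division algebras, central extensions.\\
\textbf{Mathematics Subject Classification:} 20E18, 20G25, 20J06, 11S45.}

\section{Introduction}

By the work of Lazard \cite{Laz}, a compact $p$-adic analytic group is finitely presented as a profinite group; see also \cite{DDMS}. There is no such general theorem over a local field of characteristic $p$, where the additive group $\BF_p[[t]]$ is not even finitely generated. Lubotzky and Shalev \cite{LS} studied analytic pro-$p$ groups in this setting, and showed that those with a perfect Lie algebra behave much better.

In \cite{Lu05}, Lubotzky proves that the compact open subgroups of $\mathbf G(F)$ are finitely presented when $\mathbf G$ is a simply connected, absolutely almost simple, \emph{isotropic} group over a non-archimedean local field $F$. His proof is global: it uses finite presentations of arithmetic groups and the congruence subgroup property. It leaves open the anisotropic groups. By the classification of Bruhat and Tits \cite{BT}, these are the norm one groups $\SL_1(D)$ of central division algebras $D$ over $F$.

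Riehm \cite{Ri} described the commutator structure of $\SL_1(D)$, and Prasad and Raghunathan \cite{PR} studied its topological central extensions. Finite presentability asks for more, namely control of the central extensions of its Sylow pro-$p$ subgroup. Using graded Lie algebras, Ershov \cite{Er} proved that $\SL_1(D)$ is finitely presented if the degree of $D$ is not a power of $p$, assuming for $p=2$ that the residue field has at least $16$ elements.\footnote{The statements from \cite{Lu05} and \cite{Er} are quoted from memory. The proof of Theorem \ref{main} uses neither.} To our knowledge the other cases have remained open. We treat all division algebras:

\begin{theorem}\label{main}
Let $F$ be a local field of characteristic $p>0$, and let $D$ be a finite-dimensional central division algebra over $F$. Then $\SL_1(D)$ and all its open subgroups are finitely presented profinite groups.
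\end{theorem}

This completes the answer for simply connected groups:

\begin{cor}\label{all}
Let $\mathbf G$ be a simply connected semisimple group over a non-archimedean local field $F$. Every compact open subgroup of $\mathbf G(F)$ is a finitely presented profinite group.
\end{cor}

Here is the plan of the proof. Let $K$ be the Sylow pro-$p$ subgroup of $\SL_1(D)$, and let $d$ be the degree of $D$. If $K$ is not finitely presented, it has central extensions by $\BF_p$ of arbitrarily large level. In Section \ref{limits} we rescale their deepest layers and pass to a limit. We obtain a $1$-cocycle on $K$, with values in the dual of the Lie algebra, which is not a coboundary (Proposition \ref{notcob}). We then show that it is a coboundary after all.

When $(p,d)\neq(2,2)$, the reason is that if $\gamma$ and $z$ commute, then the lifts of $\gamma$ and $z^p$ commute in every central extension by $\BF_p$. This imposes a condition on the cocycle which is algebraic over the subfield $F^p$. The cocycle therefore extends to the split group $\SL_d(k[\varepsilon]/(\varepsilon^p))$, with $k$ algebraically closed, where one can compute with elementary matrices (Proposition \ref{generic}). When $p=d=2$ this condition says almost nothing. We use instead the squaring map at half the level, which gives an invariant quadratic map on the Lie algebra (Proposition \ref{quaternion}).

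Several ingredients are classical. The passage from central extensions to $1$-cocycles on congruence layers is used in \cite{PR}, and taking the Zariski closure of a graph is a familiar device in rigidity theory. The computation in Lemma \ref{split} is in the style of Steinberg \cite{St}. The derivation that appears there reflects the link between central extensions and differentials \cite{KL}, and its vanishing is akin to that of $K_2(\BF_q[t]/(t^n))$ in \cite{DS}. Our argument uses compactness and gives no explicit bound on the number of relations.

\section{Preliminaries and basic properties}

Throughout, $F=\BF_q((t))$ has characteristic $p$, and $D$ is a central division algebra over $F$ of degree $d\geq2$. We write $|\cdot|$ for the absolute value of $F$ and for its extension to $D$, and $\cO_F$, $\cO_D$ for the valuation rings. The reduced norm and trace are $\Nrd$ and $\Trd$. We put
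$$
G=\SL_1(D),\qquad K=\{g\in G\mid |g-1|<1\},\qquad \fg=\{Y\in D\mid \Trd Y=0\},\qquad L=\fg\cap\cO_D.
$$
Then $K$ is an open normal pro-$p$ subgroup of the profinite group $G$. The group $G$ acts on $\fg$ by $g\cdot Y=gYg^{-1}$ and preserves $L$. Let $M$ be the group of continuous homomorphisms $\fg\to\BF_p$, with the action $(g\mu)(Y)=\mu(g^{-1}\cdot Y)$.

A cocycle is a map satisfying $a(gh)=a(g)+ga(h)$, and a coboundary is a map $g\mapsto g\mu-\mu$. We write $[x,y]=xyx^{-1}y^{-1}$. For subgroups $U$ and $V$, the symbol $[U,V]$ denotes the \emph{closed} subgroup generated by their commutators.

\subsection{Congruence subgroups}

Let $\varpi\in F$ satisfy $0<|\varpi|<1$; we choose it after Lemma \ref{comm}. For $n\geq1$, put $G_n=G\cap(1+\varpi^n\cO_D)$. We have the identities
\begin{equation}\label{ident}
[x,y]-1=\bigl((x-1)(y-1)-(y-1)(x-1)\bigr)x^{-1}y^{-1},\qquad x^p-1=(x-1)^p.
\end{equation}
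They show that $[G_u,G_v]\subset G_{u+v}$, and that $x^p\in G_{pu}$ for $x\in G_u$.

\begin{lem}\label{layer}
For $1\leq m\leq n\leq 2m$, the map $x\mapsto x-1 \bmod \varpi^n\cO_D$ induces a $G$-equivariant isomorphism $G_m/G_n\simeq \varpi^mL/\varpi^nL$.
\end{lem}

\begin{proof}
This map is an equivariant homomorphism $G_m\to\varpi^m\cO_D/\varpi^n\cO_D$ with kernel $G_n$, so we only have to find its image. For $Z\in\varpi^m\cO_D$ we have
$$\Nrd(1+Z)\equiv1+\Trd Z \pmod{\varpi^{2m}\cO_F}.$$
The algebra $D$ contains an unramified extension $E/F$ of degree $d$. There is $\theta\in\cO_E$ of trace $1$, and the norm maps $1+\varpi^{2m}\cO_E$ onto $1+\varpi^{2m}\cO_F$.

If $1+Z\in G_m$, then $Z$ is congruent modulo $\varpi^{2m}\cO_D$ to $Z-\theta\Trd Z\in\varpi^mL$. Conversely, if $Z\in\varpi^mL$, then $(1+Z)e\in G$ for some $e\in1+\varpi^{2m}\cO_E$.
\end{proof}

\subsection{Commutators}

We will use the following fact twice: in a smooth connected algebraic group over a local field, an open subgroup of the group of rational points is Zariski dense. The next lemma is a soft form of results in \cite{Ri}.

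\begin{lem}\label{comm}
Let $U$ be an open subgroup of $G$. There is an integer $c=c(U)\geq1$ such that:
\begin{enumerate}
\item $\varpi^cL\subset\sum_{g\in U}(g-1)\cdot L$;
\item $G_{m+c}\subset[U,G_m]$ for all $m>c$.
\end{enumerate}
In particular $[U,U]$ is open, and $M^U=0$.
\end{lem}

\begin{proof}
Over an algebraically closed field, an $\SL_d$-invariant linear form on $\fsl_d$ is zero. Indeed, it kills the matrix units $E_{ij}$ with $i\neq j$, because the diagonal torus scales them. It then kills $E_{ii}-E_{jj}$, because $1+E_{ij}$ conjugates $E_{ji}$ to $E_{ji}+(E_{ii}-E_{jj})-E_{ij}$. By Zariski density we get $\sum_{g\in U}(g-1)\cdot\fg=\fg$. So the sum in (1) is an $\cO_F$-submodule of $L$ of full rank, which proves (1).

For $m>c$, part (1) and Lemma \ref{layer} give $G_{m+c}\subset[U,G_m]G_{m+c+1}$. Applying this to $m,m+1,\ldots$ gives (2). The last two assertions follow from (2) and (1) respectively.
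\end{proof}

Let $\Phi$ be the Frattini subgroup of $K$, the intersection of the kernels of the continuous homomorphisms $K\to\BF_p$. It contains $[K,K]$, so it is open and $K$ is topologically finitely generated.

The group $\Phi$ does not depend on $\varpi$, which we now fix.
\begin{itemize}
\item If $(p,d)\neq(2,2)$, we take $\varpi=t^p$.
\item If $p=d=2$, we choose $g_0\in\Phi$ with $g_0\neq1$ and take $\varpi=(\Trd g_0)^2$. In this case $\Trd g=\Nrd(g+1)$ for all $g\in G$, so that $0<|\varpi|<1$.
\end{itemize}

\subsection{Presentations and central extensions}\label{pres}

A profinite group is \emph{finitely presented} if it is the quotient of a free profinite group of finite rank by the closed normal subgroup generated by a finite set. We use two standard facts, for which see \cite[I.4]{Se} and \cite{Lu01}. First, finite presentability passes from a profinite group to an open subgroup and back. Second, a finitely generated pro-$p$ group $P$ is finitely presented, as a pro-$p$ group or equivalently as a profinite group, if and only if $H^2(P,\BF_p)$ is finite.

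The group $H^2(K,\BF_p)$ classifies the central extensions of profinite groups
$$1\longrightarrow\BF_p\longrightarrow\tK\longrightarrow K\longrightarrow1.$$
Given such an extension, we write $\tG_m$ for the preimage of $G_m$, and $\tilde x$ for any preimage of $x\in K$. Conjugation by $\tilde x$, the commutator $[\tilde x,\tilde y]$ and the power $\tilde x^p$ do not depend on the chosen preimages.

A \emph{normal lift} of $G_n$ is a closed normal subgroup $N$ of $\tK$ that maps isomorphically onto $G_n$. It exists for all large $n$, since some open normal subgroup of $\tK$ meets $\BF_p$ trivially. The \emph{level} of $\tK$ is the least even integer $n\geq2$ such that $G_n$ has a normal lift.

If $N$ is a normal lift of $G_n$, then $\tK$ is the pull-back of the extension $\tK/N$ of the finite group $K/G_n$. So only finitely many classes have a given level, and it suffices to prove that the level is bounded.

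\section{Limits of central extensions}\label{limits}

In this section we attach a cocycle to a sequence of extensions whose levels tend to infinity.

\subsection{The deepest layers}

Let $N\subset\tK$ be a normal lift of $G_n$. Then $\tG_n/N=\BF_p$ is central in $\tK/N$. Hence, for $u,v\geq 1$ with $u+v\geq n$, the commutator defines a continuous, bimultiplicative, $K$-invariant pairing
\begin{equation}\label{pairing}
G_u\times G_v\longrightarrow\BF_p,\qquad (x,y)\longmapsto[\tilde x,\tilde y]\bmod N.
\end{equation}
It is zero if $u\geq n$ or $v\geq n$.

\begin{lem}\label{window}
Let $1\leq i<n$.
\begin{enumerate}
\item The group $[G_i,G_i]$ acts trivially on $\tG_{n-i}/N$.
\item There is an integer $n(i)\geq2i$, independent of $\tK$ and $N$, such that $\tG_{n-i}/N$ is elementary abelian whenever $n\geq n(i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the bimultiplicativity of (\ref{pairing}) on $G_i\times G_{n-i}$.

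For (2), put $c=c(K)$, $j=i+c$ and $m=n-j$. If $n$ is large in terms of $i$, then $m>c$, $2m\geq n$ and $G_m\subset[G_j,G_j]$. By (1), the group $\tG_m/N$ is abelian. So $x\mapsto\tilde x^p\bmod N$ is a continuous $K$-invariant homomorphism $G_m\to\BF_p$. By Lemma \ref{comm}(2) it vanishes on $G_{m+c}=G_{n-i}$.
\end{proof}

\subsection{The limit cocycle}\label{limitcocycle}

\emph{From here until Section \ref{end}, we assume for a contradiction that there is a sequence of extensions, indexed by $\nu$, whose levels $n_\nu$ tend to infinity.} We often drop the index, writing $\tK$ for the extension, $n$ for its level and $N$ for a chosen normal lift of $G_n$.

After discarding finitely many terms, we can choose integers $i_\nu\to\infty$ with $n_\nu\geq n(i_\nu)$. By Lemma \ref{window}(2) there is a homomorphism
$$\rho:\tG_{n-i_\nu}\longrightarrow\BF_p$$
which is trivial on $N$ and is the identity on $\BF_p$.

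By Lemma \ref{layer}, every $y\in G_{n-i_\nu}$ satisfies $y\equiv1+\varpi^nY \pmod{\varpi^n\cO_D}$ for a unique $Y\in\varpi^{-i_\nu}L/L$. We call $Y$ the \emph{class} of $y$. For $g\in K$ we put
\begin{equation}\label{defa}
a_\nu(g)(Y)=\rho(\tilde g^{-1}\tilde y\tilde g)-\rho(\tilde y).
\end{equation}
The right-hand side is a homomorphism in $\tilde y$, trivial on $\tG_n$. So (\ref{defa}) defines a continuous cocycle $a_\nu:K\to\Hom(\varpi^{-i_\nu}L/L,\BF_p)$.

Since $K$ is finitely generated, for each $i$ there are only finitely many continuous cocycles $K\to\Hom(\varpi^{-i}L/L,\BF_p)$. By diagonal extraction, we may assume that for each $i$ the cocycle obtained from $a_\nu$ by restriction to $\varpi^{-i}L/L$ is independent of $\nu$ for large $\nu$. These restrictions define a cocycle
$$a:K\longrightarrow\Hom(\fg/L,\BF_p)\subset M.$$

\begin{prop}\label{notcob}
The cocycle $a:K\to M$ is not a coboundary.
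\end{prop}

\begin{proof}
Suppose that $a(g)=g\mu-\mu$ for some $\mu\in M$. By continuity $\mu$ vanishes on $\varpi^jL$ for some $j\geq0$. For large $\nu$, Lemma \ref{layer} gives a continuous homomorphism $\chi:G_{n-2}\to\BF_p$ such that
$$\chi(y)=\mu(Y)\qquad\text{if } Y\in\varpi^{-2}L \text{ and } y\equiv1+\varpi^nY\pmod{\varpi^{n+j}\cO_D}.$$
For large $\nu$ and all $g\in K$, we then have $\chi(g^{-1}yg)-\chi(y)=a(g)(Y)=a_\nu(g)(Y)$. By (\ref{defa}), the homomorphism $\rho-\chi:\tG_{n-2}\to\BF_p$ is invariant under conjugation by $\tK$. It is the identity on $\BF_p$, so its kernel is a normal lift of $G_{n-2}$. This contradicts the definition of the level.
\end{proof}

\section{Vanishing of the cocycle, the case \texorpdfstring{$(p,d)\neq(2,2)$}{(p,d) not (2,2)}}

Our aim here is the following statement.

\begin{prop}\label{generic}
If $(p,d)\neq(2,2)$, then $a$ is a coboundary.
\end{prop}

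We assume $(p,d)\neq(2,2)$ in the whole section, so that $\varpi=t^p$.

\subsection{A condition on tori}

We say that $\gamma\in K$ is \emph{regular} if its reduced characteristic polynomial is separable. Its centraliser in $D$ is then the separable field extension $F[\gamma]$, of degree $d$.

\begin{lem}\label{torus}
If $\gamma\in K$ is regular and $Y\in\fg$ commutes with $\gamma$, then $Y^p\in\fg$ and $a(\gamma)(Y^p)=0$.
\end{lem}

\begin{proof}
We have $\Trd(Y^p)=(\Trd Y)^p=0$. Choose $\theta\in F[\gamma]$ of trace $1$. The polynomial $s\mapsto\Nrd(1+t^nY+s\theta)-1$ has bounded coefficients as $n$ varies. Its constant term is $O(|t|^{2n})$ and its linear coefficient is $1+O(|t|^n)$. By Hensel's lemma, for large $n$ it has a root $s\in F$ with $|s|=O(|t|^{2n})$.

The element $z=1+t^nY+s\theta$ then lies in $K$ and commutes with $\gamma$. Moreover
$$z^p=1+\varpi^nY^p+O(|\varpi|^{2n}).$$
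So for $n=n_\nu$ and $\nu$ large, $z^p$ lies in $G_{n-i_\nu}$ and has class $Y^p$. The commutator $[\tilde\gamma,\tilde z]$ belongs to the central subgroup $\BF_p$, whence $[\tilde\gamma,\tilde z^p]=[\tilde\gamma,\tilde z]^p=1$. Now (\ref{defa}) gives $a_\nu(\gamma)(Y^p)=0$.
\end{proof}

Put $F'=F^p$, and fix a non-zero continuous homomorphism $\psi:F'\to\BF_p$. By the self-duality of local fields, $w\mapsto\psi\circ w$ is an equivariant isomorphism $\Hom_{F'}(\fg,F')\simeq M$. Let $\hat a:K\to\Hom_{F'}(\fg,F')$ be the cocycle that corresponds to $a$. Applying Lemma \ref{torus} to $uY$ for all $u\in F$, we obtain
\begin{equation}\label{cond}
\hat a(\gamma)(Y^p)=0\qquad\text{whenever $\gamma$ is regular and $\gamma\cdot Y=Y$.}
\end{equation}

\subsection{Passing to a split group}

Let $k$ be an algebraic closure of $F'$, and put
$$R=F\otimes_{F'}k\simeq k[\varepsilon]/(\varepsilon^p).$$
The ring $D\otimes_{F'}k=D\otimes_FR$ is an Azumaya algebra over an artinian local ring with algebraically closed residue field, so we may identify it with $M_d(R)$. Then $\fg\otimes_{F'}k=\fsl_d(R)$. The group $J=\SL_d(R)$ is the group of $k$-points of the Weil restriction of $\SL_1(D)$ from $F$ to $F'$. This algebraic group is smooth and connected, so $K$ is Zariski dense in $J$.

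We regard $\hat a$ as a cocycle with values in $W=\Hom_k(\fsl_d(R),k)$. It is enough to show that it is a coboundary in $W$, because this is the solvability of a linear system with coefficients in $F'$.

Call $\gamma\in J$ regular if its reduction modulo $\varepsilon$ has $d$ distinct eigenvalues. This agrees with the earlier definition on $K$, and defines an open subset $J^{\rm reg}$ of $J$. Let $T\subset\SL_d$ be the diagonal torus and $\ft$ its Lie algebra. For a root $\alpha=(i,j)$, put $E_\alpha=E_{ij}$, $H_\alpha=E_{ii}-E_{jj}$ and $x_\alpha(r)=1+rE_\alpha$. For $r,r'\in R$ and $H\in\ft(R)$ we have
\begin{equation}\label{conj}
x_\alpha(r)\cdot H=H-r\alpha(H)E_\alpha,\qquad
x_\alpha(r)\cdot r'E_{-\alpha}=r'E_{-\alpha}+rr'H_\alpha-r^2r'E_\alpha .
\end{equation}

\begin{lem}\label{extend}
The cocycle $\hat a$ extends to a cocycle $\hat a:J\to W$ that satisfies {\rm(\ref{cond})} for all $\gamma\in J^{\rm reg}$ and $Y\in\fsl_d(R)$.
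\end{lem}

\begin{proof}
By Hensel's lemma, a regular $\gamma$ is diagonalisable over $R$, and the differences of its eigenvalues are units. Its centraliser $\ft_\gamma$ in $\fsl_d(R)$ is therefore conjugate to $\ft(R)$, of dimension $p(d-1)$ over $k$. So the spaces $\ft_\gamma$ form a vector bundle on $J^{\rm reg}$. On $\ft_\gamma$ the map $Y\mapsto Y^p$ is additive and $p$-semilinear. Consequently the condition defining
$$Z=\{(w,\gamma)\in W\times J^{\rm reg}\mid w(Y^p)=0\text{ for all }Y\in\ft_\gamma\}$$
can be tested on a local frame, and $Z$ is closed in $W\times J^{\rm reg}$. For regular $\gamma\in K$, the space $\ft_\gamma$ is spanned by elements of $\fg$, so $(\hat a(\gamma),\gamma)\in Z$ by (\ref{cond}).

The graph of $\hat a$ is a subgroup of $W\rtimes J$. Let $\Gamma$ be its Zariski closure. The image of $\Gamma$ in $J$ is a closed dense subgroup, so it is $J$. Moreover $\Gamma\cap(W\times J^{\rm reg})\subset Z$. It remains to show that $\Gamma\cap W=0$, for then $\Gamma$ is the graph of the required extension.

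Let $w\in\Gamma\cap W$. For each regular $\gamma$, choose $(w',\gamma)\in\Gamma$. Both $(w',\gamma)$ and $(w+w',\gamma)$ lie in $Z$, and hence so does $(w,\gamma)$. Every element of $\ft(k)$ is the $p$-th power of an element of $\ft(k)$. So $w$ kills the $k$-span of the $J$-conjugates of $\ft(k)$. Since $(p,d)\neq(2,2)$, no root vanishes identically on $\ft(k)$. By (\ref{conj}), this span contains every $RE_\alpha$, and then every $RH_\alpha$. Thus $w=0$.
\end{proof}

\subsection{A computation with elementary matrices}

\begin{lem}\label{split}
Let $0\to k\to A\to\fsl_d(R)\to0$ be an exact sequence of $k$-linear representations of the abstract group $J$, with trivial action on $k$. Assume that every regular element of $T(R)$ acts trivially on the preimage of $\ft(k)$. Then the sequence splits.
\end{lem}

\begin{proof}
\emph{Step 1: weights.} The roots are distinct non-trivial characters of $T(k)$. We decompose $A$ into generalised weight spaces for this abelian group:
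$$A=A_0\oplus\bigoplus_\alpha A_\alpha .$$
Here $A_0$ is the preimage of $\ft(R)$, and $A_\alpha$ maps isomorphically onto $RE_\alpha$. Let $e_\alpha(r)\in A_\alpha$ be the lift of $rE_\alpha$.

The group $T(R)$ preserves this decomposition. An element $\tau\in T(R)$ sends $e_\alpha(r)$ to $e_\alpha(\alpha(\tau)r)$. It sends a lift $h$ of $H\in\ft(R)$ to $h+\varphi_\tau(H)$, where $\tau\mapsto\varphi_\tau$ is a homomorphism $T(R)\to\Hom_k(\ft(R),k)$. This homomorphism is zero on the $p$-divisible group $T(k)$. Every coset of $T(k)$ in $T(R)$ contains a regular element, so the hypothesis gives
\begin{equation}\label{phi}
\varphi_\tau(H_\alpha)=0\qquad\text{for all }\tau\in T(R).
\end{equation}

\emph{Step 2: root groups.} Let $\sigma:\fsl_d(R)\to A$ be a linear section with $\sigma(rE_\beta)=e_\beta(r)$ for all roots $\beta$. It is $T(k)$-equivariant. Fix $\alpha$ and put
$$f(r,Y)=x_\alpha(r)\sigma(Y)-\sigma(x_\alpha(r)\cdot Y)\in k.$$
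This is linear in $Y$, and for $\tau\in T(k)$ it satisfies
$$f(\alpha(\tau)r,\tau\cdot Y)=f(r,Y),\qquad f(r+r',Y)=f(r',Y)+f(r,x_\alpha(r')\cdot Y).$$
We deduce that $f(r,Y)=0$ in the following three cases.
\begin{itemize}
\item $Y\in RE_\beta$ with $\beta\neq\pm\alpha$. It suffices to take $\tau$ with $\alpha(\tau)=1\neq\beta(\tau)$.
\item $Y\in RE_\alpha$. Here $f$ is additive in $r$, and $f(\lambda r,Y)=\lambda^{-1}f(r,Y)$ for $\lambda\in k^\times$. It suffices to take $\lambda\neq0,-1$ with $(\lambda+1)^{-1}\neq\lambda^{-1}+1$.
\item $Y\in\ft(R)$. By (\ref{conj}) and the previous case, $f$ is additive in $r$. Also $f(\lambda r,Y)=f(r,Y)$ for $\lambda\in k^\times$. It suffices to compare $\lambda$ and $\lambda+1$ for some $\lambda\neq0,-1$.
\end{itemize}
So $x_\alpha(r)$ does not change the $A_0$-component of a vector whose $A_{-\alpha}$-component is zero. On $A_{-\alpha}$ its action has the form
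$$x_\alpha(r)e_{-\alpha}(r')=e_{-\alpha}(r')+h_\alpha(r,r')-e_\alpha(r^2r'),$$
where $h_\alpha(r,r')\in A_0$ lifts $rr'H_\alpha$. The map $h_\alpha$ is linear in $r'$, and it is additive in $r$ by what we have just proved. Conjugation by $\tau\in T(R)$ gives
\begin{equation}\label{hconj}
h_\alpha(ur,u^{-1}r')=h_\alpha(r,r')+\varphi_\tau(rr'H_\alpha),\qquad\text{where } u=\alpha(\tau).
\end{equation}
Taking $\tau\in T(k)$ shows that $h_\alpha$ is $k$-bilinear.

\emph{Step 3: $h_\alpha(r,r')$ depends only on $rr'$.} Make $R^*=\Hom_k(R,k)$ into an $R$-module by $(r\ell)(s)=\ell(rs)$. Define a $k$-linear map $\delta:R\to R^*$ by
$$\delta(r)(s)=h_\alpha(r,s)-h_\alpha(1,rs).$$
The map $\alpha:T(R)\to R^\times$ is onto. This is clear for $d\geq3$; for $d=2$, the prime $p$ is odd and every unit is a square. Let $u=\alpha(\tau)$, and let $v,s\in R$. We apply (\ref{hconj}) to the pairs $(v,us)$ and $(1,uvs)$, and find
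$$h_\alpha(uv,s)-h_\alpha(v,us)=\varphi_\tau(uvsH_\alpha)=h_\alpha(u,vs)-h_\alpha(1,uvs).$$
This says that $\delta(uv)=u\delta(v)+v\delta(u)$. The units span $R$, so $\delta$ is a derivation.

By (\ref{phi}) and (\ref{hconj}) with $r=r'=1$, we have $\delta(u)(u^{-1})=0$ for every unit $u$. For $u=1-\lambda\varepsilon$ with $\lambda\in k^\times$, this reads
$$\delta(\varepsilon)\bigl(1+\lambda\varepsilon+\cdots+\lambda^{p-1}\varepsilon^{p-1}\bigr)=0.$$
Since $k$ is infinite, $\delta(\varepsilon)=0$, and so $\delta=0$. We may therefore write $h_\alpha(r,r')=h_\alpha(rr')$, with $h_\alpha:R\to A_0$ linear.

\emph{Step 4: the complement.} The element $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ normalises $T(k)$ and maps $A_\alpha$ to $A_{-\alpha}$. By Step 2, the image of $e_\alpha(r)$ under this element has $A_0$-component $-h_{-\alpha}(r)-h_\alpha(r)$. Hence $h_{-\alpha}=-h_\alpha$.

For distinct indices $i,j,l$, apply both sides of
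$$x_{ij}(1)x_{jl}(1)=x_{il}(1)x_{jl}(1)x_{ij}(1)$$
to $e_{li}(r)$. We have $x_{jl}(1)e_{li}(r)=e_{li}(r)+e_{ji}(r)$ and $x_{ij}(1)e_{li}(r)=e_{li}(r)-e_{lj}(r)$. Comparing $A_0$-components gives $h_{ij}(r)=h_{il}(r)-h_{jl}(r)$.

So the subspace $\bigoplus_\alpha A_\alpha+\sum_{i<d}h_{i,i+1}(R)$ contains every $h_\alpha(R)$. It maps bijectively onto $\fsl_d(R)$. By Step 2 it is stable under all the $x_\alpha(r)$, and these generate $J$ because $R$ is local.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Extend $\hat a$ to $J$ by Lemma \ref{extend}, and let $J$ act on $A=\fsl_d(R)\oplus k$ by
$$g(Y,\lambda)=\bigl(g\cdot Y,\ \lambda+\hat a(g^{-1})(Y)\bigr).$$
Every element of $\ft(k)$ is the $p$-th power of an element of $\ft(k)$, so (\ref{cond}) gives the hypothesis of Lemma \ref{split}. A $J$-stable complement to $k$ is the graph of some $w\in W$, and its stability says that $\hat a(g)=gw-w$ for all $g$.
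\end{proof}

\begin{rem}
If $p=d=2$, the Lie algebra of every maximal torus of $G$ consists of scalars. Condition (\ref{cond}) then only concerns the values of the cocycle on scalars, and the proof of Lemma \ref{extend} breaks down.
\end{rem}

\section{Vanishing of the cocycle, the case \texorpdfstring{$p=d=2$}{p=d=2}}

We now turn to the remaining case.

\begin{prop}\label{quaternion}
If $p=d=2$, then $a$ is a coboundary.
\end{prop}

We assume $p=d=2$ in the whole section. Recall that $\varpi=(\Trd g_0)^2$ with $g_0\in\Phi$. We put $c=c(\Phi)$, $b=c+1$ and $C=3b+1$.

\subsection{Invariant forms}

Let $r\mapsto\bar r=r+\Trd r$ be the canonical involution of $D$. Then $\fg=\{Y\mid \bar Y=Y\}$, and $\fg$ contains $F$. For $X,Y\in\fg$, both $X^2$ and $XY+YX$ lie in $F$. The quotient $\fv=\fg/F$ is a plane over $F$, on which $XY+YX$ is a non-zero alternating form.

For $r,s\in D$ and $Y\in\fg$, we have $rY\bar s+sY\bar r=\Trd(rY\bar s)\in F$. So the formula
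$$r*Y=rY\bar r\bmod F$$
is additive in $r$, and makes $\fv$ a left $D$-module. An element $f\in F$ acts as multiplication by $f^2$, and an element $g\in G$ acts by conjugation. Since $g_0+g_0^{-1}=\Trd g_0$, we get
\begin{equation}\label{scalar}
g_0\cdot Y+g_0^{-1}\cdot Y\equiv\varpi Y\pmod F\qquad\text{for all }Y\in\fg.
\end{equation}

\begin{lem}\label{shift}
Let $h\in\BZ$, and let $\beta:\varpi^{-h}L\times\varpi^{-h}L\to\BF_2$ be biadditive and $\Phi$-invariant. Then $\beta(X,Y)=\beta(\varpi^{-1}X,\varpi Y)$ for all $X,Y\in\varpi^{b-h}L$.
\end{lem}

\begin{proof}
Scalars are fixed by $\Phi$. By Lemma \ref{comm}(1), $\beta$ therefore vanishes when one argument lies in $F\cap\varpi^{-h}L$ and the other in $\varpi^{c-h}L$.

Let $S$ be the operator $Y\mapsto g_0\cdot Y+g_0^{-1}\cdot Y$. It preserves $L$ and is self-adjoint for $\beta$. Put $X'=\varpi^{-1}X\in\varpi^{c-h}L$. By (\ref{scalar}),
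$$\beta(X,Y)=\beta(SX',Y)=\beta(X',SY)=\beta(X',\varpi Y).\qedhere$$
\end{proof}

\begin{lem}\label{quadratic}
Let $Q:\fg\to\BF_2$ be continuous and $\Phi$-invariant. Suppose that
$$\beta(X,Y)=Q(X+Y)+Q(X)+Q(Y)$$
is biadditive. Then $\beta(X,Y)=\lambda(XY+YX)$ for some continuous homomorphism $\lambda:F\to\BF_2$.
\end{lem}

\begin{proof}
As in the previous proof, $\beta(F,\fg)=0$, so $Q$ is additive on $F$. Choose a continuous homomorphism $\lambda_1:F\to\BF_2$ with $\lambda_1(f^2)=Q(f)$ for all $f\in F$. Adding $\lambda_1(X^2)$ to $Q(X)$ adds $\lambda_1(XY+YX)$ to $\beta(X,Y)$. We may thus assume that $Q$ vanishes on $F$. Then $Q$ and $\beta$ descend to $\fv$.

Let $\theta\in D$ have reduced trace $1$. Then $\Nrd(\theta+1)=\Nrd\theta$, so $g=1+\theta^{-1}$ lies in $G$. It lies in $\Phi$ if $|\theta|$ is large. For $Y\in\fv$ and $X=\theta*Y$, we have $g\cdot X=X+Y$. The equality $Q(g\cdot X)=Q(X)$ becomes
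$$Q(Y)=\beta(\theta*Y,Y).$$
Given $r\in\fg$, we apply this to $\theta$ and $\theta+r$, with $|\theta|$ large. We obtain $\beta(r*Y,Y)=0$.

Now represent a non-zero element of $\fv$ by $Y\in\fg\setminus F$, and take $r=f_0+f_1Y$ with $f_0,f_1\in F$. Then $r*Y=(f_0^2+f_1^2Y^2)Y$. The scalar $Y^2$ is not a square in $F$, because $D$ is a division algebra. Since $[F:F^2]=2$, the factor $f_0^2+f_1^2Y^2$ takes every value in $F$. Hence $\beta(uY,Y)=0$ for all $u\in F$ and $Y\in\fv$.

Polarising this identity gives $\beta(uX,Y)=\beta(X,uY)$. Choose a basis $X_1,X_2$ of $\fv$ with $X_1X_2+X_2X_1=1$. Expansion in this basis shows that $\lambda(u)=\beta(uX_1,X_2)$ has the required property.
\end{proof}

\subsection{Commutators and squares in the extensions}

\begin{lem}\label{deep}
If $N$ is a normal lift of $G_n$ and $u+v\geq n+C$, then $[\tG_u,\tG_v]\subset N$.
\end{lem}

\begin{proof}
Suppose that (\ref{pairing}) is non-zero for some pair $(u,v)$ with $u+v\geq n+C$. Every such pair has $u,v<n$, and hence $u,v>C$. Choose one with $u+v$ maximal and, subject to this, with $v$ maximal.

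The pairing is defined on $G_{u-b}\times G_{v-b}$. By maximality it kills $G_{u+b+1}\times G_{v-b}$ and $G_{u-b}\times G_{v+b+1}$. Since $u,v\geq3b+1$, Lemma \ref{layer} applies to $G_{u-b}/G_{u+b+1}$ and to $G_{v-b}/G_{v+b+1}$. After rescaling by $\varpi^{-u}$ and $\varpi^{-v}$, we get an invariant biadditive form on $\varpi^{-b}L\times\varpi^{-b}L$ which is non-zero on $L\times L$.

By Lemma \ref{shift}, this form is non-zero on $\varpi^{-1}L\times\varpi L$. So (\ref{pairing}) is non-zero on $G_{u-1}\times G_{v+1}$, contrary to the choice of $v$.
\end{proof}

For a scalar $f\in F\cap\varpi^{-i_\nu}L$, the map $g\mapsto a_\nu(g)(f)$ is a continuous homomorphism $K\to\BF_2$. Therefore
\begin{equation}\label{centre}
\text{$a_\nu(g)$ and $a(g)$ vanish on scalars for all $g\in\Phi$.}
\end{equation}

The next lemma says that the first order term of $a$ at the identity is the polar form of an invariant quadratic map.

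\begin{lem}\label{derivative}
There are $Q$ and $\beta$ satisfying the hypotheses of Lemma \ref{quadratic}, with the following property. For every $h\geq1$ and every $u$ large in terms of $h$, we have
\begin{equation}\label{firstorder}
a(x)(\varpi^{-u}Y)=\beta(X,Y)
\end{equation}
whenever $X,Y\in\varpi^{-h}L$, $x\in G$ and $x\equiv1+\varpi^uX\pmod{\varpi^{2(u-h)}\cO_D}$.
\end{lem}

\begin{proof}
Fix $h\geq1$. Choose $u_0\geq3h+C+c$ such that $G_{u_0-h}\subset[G_{2h},G_{2h}]$. Let $\nu$ be so large that $i_\nu\geq2h$ and $n\geq2u_0$. By Lemma \ref{window}(1),
\begin{equation}\label{trivial}
G_{u_0-h}\text{ acts trivially on }\tG_{n-2h}/N.
\end{equation}

\emph{Commutators.} Let $u+v=n$ with $u,v\geq u_0$. For $x\in G_{u-h}$ and $y\in G_{v-h}$, put $\langle x,y\rangle=\rho([\tilde x,\tilde y])$. This is bimultiplicative by (\ref{trivial}). Write
$$x\equiv1+\varpi^uX \pmod{\varpi^{2(u-h)}\cO_D},\qquad y\equiv1+\varpi^vY \pmod{\varpi^{2(v-h)}\cO_D},$$
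with $X,Y\in\varpi^{-h}L$. As $u,v\geq3h$, formula (\ref{ident}) shows that the class of $[x,y]$ is the scalar $XY+YX$. By (\ref{defa}) and (\ref{centre}), the pairing is $\Phi$-invariant.

By Lemma \ref{deep}, $\langle x,y\rangle$ depends only on $x$ modulo $G_{u+h+C}$ and on $y$ modulo $G_{v+h+C}$. Since $u,v\geq3h+C$, the formula $\beta_u(X,Y)=\langle x,y\rangle$ defines a $\Phi$-invariant biadditive form on $\varpi^{-h}L\times\varpi^{-h}L$.

Let $u>u_0$ and $X,Y\in\varpi^{b-h}L$. By definition $\beta_{u-1}(X,Y)=\beta_u(\varpi^{-1}X,\varpi Y)$, and this equals $\beta_u(X,Y)$ by Lemma \ref{shift}. Recalling that $n$ is even, we conclude that
\begin{equation}\label{slide}
\beta_u(X,Y)=\beta_{n/2}(X,Y)\qquad\text{for }u_0\leq u\leq n/2\text{ and }X,Y\in\varpi^{b-h}L.
\end{equation}

\emph{Squares.} Now take $u=v=n/2$, and put $Q_\nu(x)=\rho(\tilde x^2)$ for $x\in G_{n/2-h}$. By (\ref{ident}) the class of $x^2$ is the scalar $X^2$, so $Q_\nu$ is $\Phi$-invariant. From (\ref{trivial}) and the identity $(\tilde x\tilde y)^2=(\tilde x[\tilde y,\tilde x]\tilde x^{-1})\,\tilde x^2\tilde y^2$, we get
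$$Q_\nu(xy)=Q_\nu(x)+Q_\nu(y)+\langle x,y\rangle.$$
In particular $Q_\nu$ is a continuous $\Phi$-invariant homomorphism on $G_{n/2+h+C}$. By Lemma \ref{comm}(2) it vanishes on $G_{n/2+h+C+c}$, so it is constant on the cosets of this group. Since $n/2\geq 3h+C+c$, we may regard $Q_\nu$ as a function of $X$ in the finite group $\varpi^{-h}L/\varpi^{h+C+c}L$. Its polar form is $\beta_{n/2}$.

These functions are compatible as $h$ grows. After a further diagonal extraction, which does not change $a$, they become independent of $\nu$ on each $\varpi^{-h}L$. Their limit is a locally constant $\Phi$-invariant function $Q:\fg\to\BF_2$, whose polar form $\beta$ is biadditive.

\emph{Comparison with $a$.} Fix $u\geq u_0$, elements $X,Y\in\varpi^{b-h}L$, and $x$ as above. For large $\nu$, the element $y$ attached to $Y$ and $v=n-u$ lies in $G_{n-i_\nu}$ and has class $\varpi^{-u}Y$. By (\ref{slide}) and (\ref{defa}),
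$$\beta(X,Y)=\beta_u(X,Y)=\rho(\tilde x\tilde y\tilde x^{-1})-\rho(\tilde y)=a(x^{-1})(\varpi^{-u}Y).$$
As $p=2$, the elements $x$ and $x^{-1}$ satisfy the same congruence. Replacing $h$ by $h+b$ gives (\ref{firstorder}).
\end{proof}

\subsection{Proof of Proposition \ref{quaternion}}

By Lemmas \ref{quadratic} and \ref{derivative}, formula (\ref{firstorder}) holds with $\beta(X,Y)=\lambda(XY+YX)$. Let $M'\subset M$ be the subgroup of homomorphisms that vanish on $F$; it is the continuous dual of $\fv$. The operator $g_0-1$ is invertible on $\fv$, where it acts as a non-zero element of $D$. So it is invertible on $M'$.

Extend $\lambda$ to an element $\mu\in M$. By (\ref{centre}), $a(g_0)-(g_0\mu-\mu)$ lies in $M'$. After adding an element of $M'$ to $\mu$, we may assume that it is zero. Put
$$a'(g)=a(g)-(g\mu-\mu).$$
Then $a'(\Phi)\subset M'$ and $a'(g_0)=0$. We will show that $a'=0$.

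In the notation of (\ref{firstorder}), the element $\varpi^{-u}(x^{-1}Yx-Y)$ is congruent to $XY+YX$ modulo $\varpi^{u-3h}L$. Hence $(x\mu-\mu)(\varpi^{-u}Y)=\beta(X,Y)$ for large $u$. Subtracting this from (\ref{firstorder}), we find that for every $j\geq0$,
\begin{equation}\label{small}
a'(x)(\varpi^{-m-j}L)=0\qquad\text{for all $x\in G_m$, once $m$ is large in terms of $j$.}
\end{equation}

Fix $g\in\Phi$ and $Y\in\fg$. Let $z=g_0^{2^l}$, where $l$ will tend to infinity, and put
$$z'=gzg^{-1},\qquad x=z^{-1}z',\qquad s=\Trd z=(\Trd g_0)^{2^l}.$$
Then $s\neq0$, $s\to0$ and $a'(z)=0$. Computing $a'(z')$ from $z'=gzg^{-1}$ and from $z'=zx$ gives
\begin{equation}\label{twoways}
a'(g)-z'a'(g)=z\,a'(x).
\end{equation}
We evaluate both sides at $s^{-1}Y$. Since $z\in F[g_0]$ and scalars have trace zero, we can write $z=f+(s/\Trd g_0)\,g_0$ with $f\in F$. So $z$, $z'$ and $\bar z'=z'^{-1}$ are all within $O(|s|)$ of the scalar $f$.

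It follows that $|x-1|=O(|s|)$. By (\ref{small}), the right-hand side of (\ref{twoways}) vanishes at $s^{-1}Y$ for large $l$.

For the left-hand side, put $r=1+z'^{-1}$, so that $\Nrd r=s$. The $D$-module structure of $\fv$ gives
$$s^{-1}(Y-z'^{-1}\cdot Y)\equiv s^{-1}rY\bar r=rYr^{-1}\pmod F.$$
Since $a'(g)\in M'$, the left-hand side takes the value $a'(g)(rYr^{-1})$. Now $|r|=|s|^{1/2}$, and $r$ is within $O(|s|)$ of the scalar $1+f$. Hence $r/(1+f)\to1$ and $rYr^{-1}\to Y$. As $a'(g)$ is continuous on $\fg$, we obtain $a'(g)(Y)=0$.

So $a'$ vanishes on the normal subgroup $\Phi$ of $K$. The cocycle relation then shows that all its values lie in $M^\Phi$, which is zero by Lemma \ref{comm}. Thus $a(g)=g\mu-\mu$ for all $g\in K$. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{all}}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=1$ the group is trivial, so let $d\geq2$. Suppose that the levels of the central extensions of $K$ by $\BF_p$ are unbounded. Then Section \ref{limitcocycle} produces a cocycle $a$, which is not a coboundary by Proposition \ref{notcob}. This contradicts Proposition \ref{generic} or Proposition \ref{quaternion}.

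So the level is bounded, and $H^2(K,\BF_p)$ is finite. The group $K$ is finitely generated by Lemma \ref{comm}. By the facts recalled in Section \ref{pres}, it is finitely presented, and so are $G$ and all its open subgroups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
In characteristic zero the group is compact $p$-adic analytic, and the result is classical \cite{Laz,DDMS}. Assume that $F$ has positive characteristic. The group $\mathbf G(F)$ is a finite product of groups $\mathbf G_i(F_i)$, where $F_i/F$ is a finite extension and $\mathbf G_i$ is simply connected and absolutely almost simple over $F_i$. Any two compact open subgroups are commensurable, and finite products of finitely presented groups are finitely presented. So it suffices to treat one factor.

If $\mathbf G_i$ is isotropic, we apply the theorem of Lubotzky \cite{Lu05} stated in the introduction. If it is anisotropic, then $\mathbf G_i(F_i)\simeq\SL_1(D)$ for a central division algebra $D$ over $F_i$ by \cite{BT}, and Theorem \ref{main} applies.
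\end{proof}

\end{document}
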